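\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\rH}{\mathrm H}
\newcommand{\rP}{\mathrm P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\HP}{H^1_{\mathrm P}}
\newcommand{\Hdiv}{H^1_{0,\mathrm{div}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dom}{Dom}

\title{A Short Proof of the P-HAN Transition with Rapini-Papoular Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{P-HAN transition, Ericksen-Leslie system, eventual regularity, relative energy}
\subjclass[2020]{35Q35, 35B40, 35B65, 76A15}

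\begin{document}

\begin{abstract}
Li and Yu proved that suitable weak solutions of a simplified 3D Ericksen-Leslie system with Rapini-Papoular anchoring become regular and converge to an equilibrium, which changes from planar to hybrid at an explicit thickness. We give a short proof of their theorems. Comparing a solution with its own value at an earlier time yields a mean-value inequality for the dissipation rate. This inequality replaces both the partial regularity theory and the higher-order energy estimates. Picone's identity then determines the limit. The energy inequality is needed only in its global form, and at the critical thickness we obtain the explicit rate $t^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a nematic layer between two plates, one imposing planar alignment and the other favoring perpendicular alignment. A thin layer stays planar (P), while a thick one bends into a hybrid aligned nematic (HAN) state; see \cite{BB}. Li and Yu \cite{LY} proved that this transition takes place along the three-dimensional hydrodynamic flow, even for weak solutions. This article gives a simpler proof of their results.

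\subsection{The flow of the director angle}

Let $\Omega=\mathbb T^2\times(0,d)$ with $\mathbb T=\mathbb R/\mathbb Z$. The plates are $\rH=\{x_3=0\}$ and $\rP=\{x_3=d\}$, and $\nu$ is the outer normal. Fix a field strength $h>0$ and an anchoring strength $L>0$, and write
\[
f(y)=\sin y\cos y .
\]
For a director $(\cos\phi,0,\sin\phi)$, the velocity $u$, the pressure $p$ and the angle $\phi$ satisfy
\begin{equation}\label{flow}
\left\{\begin{aligned}
&\partial_tu-\Delta u+\nabla p=-\Div(u\otimes u+\nabla\phi\otimes\nabla\phi),\qquad \Div u=0,\\
&\partial_t\phi+u\cdot\nabla\phi=g(\phi):=\Delta\phi+h^2f(\phi),
\end{aligned}\right.
\end{equation}
with $u=0$ on $\rH\cup\rP$ and
\begin{equation}\label{bc}
\phi=0\quad\text{on }\rP,\qquad \partial_\nu\phi=Lf(\phi)\quad\text{on }\rH .
\end{equation}
Let $\Hdiv$ be the space of divergence-free fields in $H^1_0(\Omega)$, and let $\HP$ be the space of functions in $H^1(\Omega)$ that vanish on $\rP$. The initial data are $u_0\in\Hdiv$ and $\phi_0\in\HP\cap H^2$.

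We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\nabla'=(\partial_1,\partial_2)$. The field and the anchoring are combined in the measure $\mu$ given by $\int\eta\dd\mu=h^2\int_\Omega\eta+L\int_\rH\eta$. The free energy on $\HP$ and its derivative are then
\[
E[\phi]=\frac12\|\nabla\phi\|^2+\frac12\int\cos^2\phi\dd\mu,\qquad
E'[\phi]\eta=(\nabla\phi,\nabla\eta)-\int f(\phi)\,\eta\dd\mu .
\]
The total energy and the dissipation rate are
\[
\cE(t)=\tfrac12\|u\|^2+E[\phi],\qquad A(t)=\|\nabla u\|^2+\|g(\phi)\|^2 .
\]

\subsection{Suitable and admissible weak solutions}

We use only the following properties of a suitable weak solution.

\begin{defn}\label{def}
A pair $(u,\phi)$, with values in $\Hdiv\times\HP$ for almost every $t>0$, is an admissible weak solution if the following conditions hold.
\begin{itemize}
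\item[(1)] $\|u\|+\|\nabla\phi\|$ is bounded on $(0,\infty)$, and $\int_0^\infty A<\infty$.
\item[(2)] The initial data are attained weakly, and for all smooth $v\in\Hdiv$ and $\eta\in\HP$, in the sense of distributions in time,
\begin{align}
\ddt(u,v)+(\nabla u,\nabla v)&=(u\otimes u+\nabla\phi\otimes\nabla\phi,\nabla v),\label{weaku}\\
\ddt(\phi,\eta)+(u\cdot\nabla\phi,\eta)&=-E'[\phi]\eta.\label{weakphi}
\end{align}
\item[(3)] In the sense of distributions on $(0,\infty)$,
\begin{multline}\label{gei}
\ddt\Big(\|u\|^2+\|\nabla\phi\|^2-L\int_\rH\sin^2\phi\Big)+2\|\nabla u\|^2+2\|\nabla^2\phi\|^2+2h^2L\int_\rH f(\phi)^2\\
\le 2h^2\int_\Omega f'(\phi)|\nabla\phi|^2+4L\int_\rH f'(\phi)|\nabla'\phi|^2 .
\end{multline}
\end{itemize}
\end{defn}

Conditions (1) and (2) imply $\phi\in L^2_{\rm loc}H^2$ by Lemma \ref{basic}, so \eqref{gei} is meaningful. Every global suitable weak solution in the sense of \cite[Definition 1.1]{LY} is admissible. Indeed, (1) and (2) are the first two conditions of that definition, and (3) is its generalized energy inequality for test functions that depend only on time. As in the theorems of \cite{LY}, a solution is assumed to be given.

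\subsection{Main results and organization of the article}

An \emph{equilibrium} is a critical point of $E$ in $\HP$, that is, a weak solution of $g(\phi)=0$ with \eqref{bc}. Equilibria are smooth on $\overline\Omega$ by linear elliptic regularity. The next three statements contain Theorems 1.2--1.4 of \cite{LY}.

\begin{thm}\label{T1}
Let $d_c=h^{-1}\arctan(h/L)$.
\begin{itemize}
\item[(1)] If $d\le d_c$, then $0$ is the only equilibrium.
\item[(2)] If $d>d_c$, then $E$ has exactly one positive minimizer $\phi_*$.
\item[(3)] The function $\phi_*$ depends only on $x_3$.
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
For every $d>0$ and every admissible weak solution $(u,\phi)$ there is a time $T_0$ with the following properties.
\begin{itemize}
\item[(1)] The pair $(u,\phi)$ is $C^\infty$ on $\overline\Omega\times[T_0,\infty)$.
\item[(2)] There are an equilibrium $\phi_\infty$ and a \L ojasiewicz-Simon exponent $\theta\in(0,\frac12)$ such that
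\begin{equation}\label{alg}
\|u(t)\|_{H^1}+\|\phi(t)-\phi_\infty\|_{H^2}\le C(1+t)^{-\frac{\theta}{1-2\theta}}\qquad\text{for }t>T_0 .
\end{equation}
\end{itemize}
\end{thm}

The main theorem describes the transition.

\begin{thm}\label{T3}
Let $(u,\phi)$ be an admissible weak solution.
\begin{itemize}
\item[(1)] If $d\le d_c$, then \eqref{alg} holds with $\phi_\infty=0$ and $\theta=\frac14$.
\item[(2)] If $d>d_c$, $0\le\phi_0\le\pi$ and $\phi_0\not\equiv0$, then \eqref{alg} holds with $\phi_\infty=\phi_*$.
\end{itemize}
In case \textup{(2)}, and in case \textup{(1)} with $d<d_c$, there is $\kappa=\kappa(h,L,d)>0$ such that
\begin{equation}\label{exp}
\|u(t)\|_{H^1}+\|\phi(t)-\phi_\infty\|_{H^2}\le Ce^{-\kappa t}\qquad\text{for }t>T_0 .
\end{equation}
\end{thm}

Unless stated otherwise, constants may depend on $h,L,d$ and the solution. One can arrange $C=1$ in \eqref{alg} and \eqref{exp} by slightly lowering the exponent and increasing $T_0$.

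The central step is Proposition \ref{mean}. It says that for a fixed $\tau_0>0$,
\begin{equation}\label{mv}
A(t)\le\frac2{\tau_0}\int_{t-\tau_0}^tA
\end{equation}
at almost every time at which the right-hand side is less than $1$. Since $A$ is integrable, the solution is eventually bounded in $H^1\times H^2$, and a routine bootstrap makes it smooth. Since the integral in \eqref{mv} is at most a drop in energy, the same inequality converts decay of the energy into decay in $H^1\times H^2$.

Section 2 proves Theorem \ref{T1}, and Section 3 contains the gradient inequalities. Theorem \ref{T2} is proved in Sections 4 and 5, and Theorem \ref{T3} in Section 6. No result of \cite{LY} is used. Besides standard facts on Sobolev spaces, linear elliptic regularity and maximum principles, we quote only the abstract \L ojasiewicz-Simon theorem. That theorem is needed only for Theorem \ref{T2}(2), not for Theorem \ref{T3}.

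\subsection{A short review of earlier work}

The system derives from the model of Lin-Liu \cite{LL95}, and the anchoring energy is due to Rapini-Papoular \cite{RP}. Chen-Kim-Yu \cite{CKY} treated the two-dimensional problem with strong anchoring. The closest work is \cite{LY}. There, regularity is obtained from the interior theory of \cite{LL96} and a boundary $\varepsilon$-regularity theory in the manner of \cite{CKN,Se}, based on two blow-up arguments. The rates rely on a higher-order energy inequality. The angle is prevented from vanishing by mollifying the drift and applying the Harnack inequality of \cite{IKR}. None of these steps is needed here.

The classical route to eventual regularity is Leray's \cite{Le}: construct a strong solution starting at a good time, and identify it with the weak solution. Relative energies were used for such weak-strong uniqueness results by Emmrich-Lasarzik \cite{EL} for liquid crystals and by Ho\v sek-M\'acha \cite{HM} for the Navier-Stokes/Allen-Cahn system; see \cite{La} for an application to long-time behavior. We use a relative energy of the same kind, but the comparison state is the solution itself, frozen in time, so no strong solution has to be constructed. Comparison with a fixed state is the idea behind evolution variational inequalities for gradient flows \cite{Br,MS}. We do not know of an earlier derivation of \eqref{mv} in this way.

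The remaining ideas are classical. Section 2 rests on Picone's identity, in the spirit of Brezis-Oswald \cite{BO}. Section 5 is Simon's argument \cite{Si}, which was applied to liquid crystal flows in \cite{Wu,CKY,LY}. The logarithmic test function in Section 6 goes back to Nash and Moser; see \cite{Mo}.

\section{Least-energy solution of the stationary problem}

For a bounded function $q$ on $\overline\Omega$, define on $\HP$ the quadratic form
\[
Q_q(\eta)=\|\nabla\eta\|^2-\int q\,\eta^2\dd\mu .
\]
The second variation of $E$ at $\psi$ is $Q_{f'(\psi)}$, and at $0$ it is $Q_1$. The embedding $\HP\subset L^2(\mu)$ is compact. Hence a form $Q_q$ that is positive on nonzero functions is \emph{coercive}, meaning that $Q_q(\eta)\ge c\|\nabla\eta\|^2$ for some $c>0$. Compactness also gives
\begin{equation}\label{garding}
Q_1(\eta)\ge\tfrac12\|\nabla\eta\|^2-C\|\eta\|_{3/2}^2 .
\end{equation}

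We shall use Picone's identity: for $e>0$,
\begin{equation}\label{picone}
\nabla e\cdot\nabla(\eta^2/e)=|\nabla\eta|^2-|\nabla\eta-\eta\nabla\log e|^2 .
\end{equation}
Suppose that $e\in C^2(\overline\Omega)$ is positive on $\Omega\cup\rH$, with $-\Delta e=h^2qe$ in $\Omega$ and $\partial_\nu e=Lqe$ on $\rH$. Testing this equation with $\eta^2/e$ gives
\begin{equation}\label{ground}
Q_q(\eta)=\|e\,\nabla(\eta/e)\|^2
\end{equation}
for all $\eta\in\HP$ vanishing near $\rP$. Such functions are dense, so $Q_q\ge0$ on $\HP$.

\subsection{The critical thickness}

\begin{lem}\label{threshold}
The form $Q_1$ is nonnegative if $d\le d_c$ and coercive if $d<d_c$. If $d>d_c$, there is a Lipschitz function $\eta_*$ vanishing near $\rP$ with $Q_1(\eta_*)<0$.
\end{lem}

\begin{proof}[\bf Proof]
The function $e(x_3)=\sin(h(d_c-x_3))$ is positive on $[0,d_c)$, and it satisfies $-e''=h^2e$ and $-e'(0)=Le(0)$. So \eqref{ground} applies with $q=1$ when $d\le d_c$. If $d<d_c$, then $e>0$ on $\overline\Omega$, so \eqref{ground} extends to all of $\HP$ and vanishes only for $\eta=0$.

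If $d>d_c$, choose $\lambda\in(d_c/d,1)$. Let $\eta_*=e(\lambda x_3)$ for $\lambda x_3\le d_c$, and $\eta_*=0$ otherwise. Then
\[
Q_1(\eta_*)=\lambda\int_0^{d_c}(e')^2-\frac{h^2}{\lambda}\int_0^{d_c}e^2-Le(0)^2 .
\]
The right-hand side increases strictly with $\lambda$ and vanishes at $\lambda=1$, so it is negative.
\end{proof}

\subsection{Uniqueness and stability of the positive equilibrium}

\begin{lem}\label{unique}
There is at most one equilibrium $\psi\not\equiv0$ with $0\le\psi\le\pi$. It is positive on $\Omega\cup\rH$, and $Q_{f'(\psi)}$ is coercive.
\end{lem}

\begin{proof}[\bf Proof]
Since $f\le0$ on $[\pi/2,\pi]$, testing the equation with $(\psi-\pi/2)_+$ shows that $\psi\le\pi/2$. Thus $\psi$ is superharmonic, and hence positive in $\Omega$. At a zero on $\rH$, Hopf's lemma would contradict $\partial_\nu\psi=Lf(0)=0$, so $\psi>0$ on $\rH$ as well.

Let $\tilde\psi$ be another such equilibrium, possibly equal to $\psi$, and set
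\[
q=\int_0^1f'\big((1-s)\psi\big)\dd s,\qquad r=\int_0^1f'\big((1-s)\psi+s\tilde\psi\big)\dd s .
\]
Since $f(\psi)=q\psi$, \eqref{ground} with $e=\psi$ gives $Q_q\ge0$. Since $f'$ is strictly decreasing on $[0,\pi/2]$, we have $r<q$ on $\Omega\cup\rH$. Therefore $Q_r(\eta)>0$ for all $\eta\ne0$. Subtracting the two equations gives $Q_r(\psi-\tilde\psi)=0$. Hence $\tilde\psi=\psi$ and $r=f'(\psi)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
If $d\le d_c$ and $\psi$ is an equilibrium, then
\[
0=E'[\psi]\psi=Q_1(\psi)+\int\psi\big(\psi-f(\psi)\big)\dd\mu .
\]
Here $Q_1\ge0$, and $y(y-f(y))>0$ for $y\ne0$. Hence $\psi=0$.

Let $d>d_c$. The direct method gives a minimizer of $E$. No minimizer is zero, because $Q_1(\eta_*)<0$. For any minimizer $\psi$, the inequality
\[
E\big[\min(|\psi|,\pi/2)\big]\le E[\psi]-\tfrac12\big\|\nabla(|\psi|-\pi/2)_+\big\|^2
\]
shows that $|\psi|\le\pi/2$ and that $|\psi|$ is also a minimizer. So $|\psi|$ is the equilibrium of Lemma \ref{unique}, which we call $\phi_*$. By uniqueness, $\phi_*$ is invariant under translations in $x_1$ and $x_2$.
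\end{proof}

\section{\L ojasiewicz-Simon inequalities}

\subsection{The anchoring condition}

Let $\cM$ be the set of $\phi\in H^2(\Omega)$ that satisfy \eqref{bc}. Then
\begin{equation}\label{grad}
E'[\phi]\eta=-(g(\phi),\eta)\qquad\text{for }\phi\in\cM,\ \eta\in\HP .
\end{equation}
We recall the linear estimate \cite{ADN}. If $\chi\in\HP$, $\Delta\chi\in L^2$, and $\partial_\nu\chi=b$ weakly on $\rH$ for some $b\in H^1(\Omega)$, then $\chi\in H^2$ and
\begin{equation}\label{lin}
\|\chi\|_{H^2}\le C\big(\|\Delta\chi\|+\|b\|_{H^1}\big).
\end{equation}

\begin{lem}\label{ell}
If $\phi,\psi\in\cM$ and $\|\psi\|_{H^2}\le M$, then
\[
\|\phi-\psi\|_{H^2}\le C_M\big(\|g(\phi)-g(\psi)\|+\|\phi-\psi\|_{3/2}\big).
\]
\end{lem}

\begin{proof}[\bf Proof]
Apply \eqref{lin} with $\chi=\phi-\psi$ and $b=L(f(\phi)-f(\psi))$. We have $|\nabla b|\le L(|\nabla\chi|+2|\chi||\nabla\psi|)$, so $\|b\|_{H^1}\le C_M\|\chi\|_{H^1}$. Finally, $\|\chi\|_{H^1}\le\delta\|\chi\|_{H^2}+C_\delta\|\chi\|_{3/2}$ for every $\delta>0$.
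\end{proof}

The boundary condition becomes linear under the substitution
\begin{equation}\label{chart}
\xi=\phi+\zeta(x_3)f(\phi),\qquad \zeta(x_3)=\tfrac12\sin(2Lx_3).
\end{equation}
The derivative of $\xi$ with respect to $\phi$ is $J=1+\zeta f'(\phi)\in[\frac12,\frac32]$, so \eqref{chart} has a smooth pointwise inverse. Since $H^2$ is a Banach algebra and $f$ is entire, the inverse function theorem shows that $\phi\mapsto\xi$ is an analytic diffeomorphism of $H^2$. On $\rH$ we have $\partial_3\xi=\partial_3\phi+Lf(\phi)$. Hence $\cM$ is mapped onto the linear space
\[
Z=\{\xi\in H^2:\ \xi=0\text{ on }\rP,\ \partial_\nu\xi=0\text{ on }\rH\}.
\]
This space is the domain of a positive definite self-adjoint operator $B=-\Delta$ in $L^2$.

\subsection{The exponent of an equilibrium}

We say that an equilibrium $\psi$ \emph{has exponent} $\theta\in(0,\frac12]$ if
\begin{equation}\label{LS}
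|E[\phi]-E[\psi]|^{1-\theta}\le C\|g(\phi)\|
\end{equation}
for all $\phi\in\cM$ in an $H^2$-neighborhood of $\psi$. It then has every smaller exponent too.

\begin{lem}\label{LSmin}
If $d<d_c$, then $0$ has exponent $\frac12$. If $d=d_c$, then $0$ has exponent $\frac14$. If $d>d_c$, then $\phi_*$ has exponent $\frac12$. The constants depend only on $h,L,d$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\psi$ be the equilibrium in question, and let $\chi=\phi-\psi$ be small in $H^2\subset L^\infty$. The function $j(s)=E[\psi+s\chi]$ on $[0,1]$ satisfies $j'(0)=0$ and $j''(s)=Q_{f'(\psi+s\chi)}(\chi)$. If $d\ne d_c$, then $j''\ge c\|\chi\|^2$ by the coercivity in Lemmas \ref{threshold} and \ref{unique}. If $d=d_c$, then
\[
j''(s)=Q_1(\chi)+2\int\chi^2\sin^2(s\chi)\dd\mu\ge cs^2\|\chi\|^4 .
\]
With $k=2$ or $k=4$ respectively, convexity and \eqref{grad} give
\[
c\|\chi\|^k\le E[\phi]-E[\psi]\le j'(1)\le\|g(\phi)\|\,\|\chi\| .
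\]
Eliminating $\|\chi\|$ gives \eqref{LS} with $\theta=1/k$.
\end{proof}

For the other equilibria we use Chill's theorem \cite[Corollary 3.11]{Ch}, in the following special case of \cite[Theorem 1.2]{Ru}.

\begin{thm}\label{chill}
Let a Banach space $Z$ be continuously and densely embedded in $L^2$. Let $\tilde E:Z\to\mathbb R$ and $G:Z\to L^2$ be analytic, with $\tilde E'(\xi)\eta=(G(\xi),\eta)$. Suppose that $G(\xi_0)=0$ and that $G'(\xi_0)$ is Fredholm of index zero. Then there are $C$ and $\theta\in(0,\frac12]$ such that $|\tilde E(\xi)-\tilde E(\xi_0)|^{1-\theta}\le C\|G(\xi)\|$ for all $\xi$ near $\xi_0$ in $Z$.
\end{thm}

\begin{lem}\label{LSall}
Every equilibrium has some exponent.
\end{lem}

\begin{proof}[\bf Proof]
Put $\tilde E(\xi)=E[\phi]$, where $\xi\in Z$ and $\phi\in\cM$ are related by \eqref{chart}. By \eqref{grad}, $G(\xi)=-g(\phi)/J$, and both maps are analytic. At an equilibrium $\psi$,
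\[
G'\eta=-J^{-1}\big(\Delta+h^2f'(\psi)\big)(J^{-1}\eta).
\]
This is the isomorphism $J^{-2}B:Z\to L^2$ plus a first-order operator with smooth coefficients, which is compact. So Theorem \ref{chill} applies, and $\|G(\xi)\|\le2\|g(\phi)\|$.
\end{proof}

\section{Eventual regularity of the weak solutions}

From now on, $(u,\phi)$ is an admissible weak solution. We write $g=g(\phi(t))$ and $U=(u,\nabla\phi)$.

\subsection{The basic energy estimate}

\begin{lem}\label{basic}
For almost every $t$, we have $\phi(t)\in\cM$ and
\begin{equation}\label{phit}
\partial_t\phi=g-u\cdot\nabla\phi,\qquad\|\partial_t\phi\|_{3/2}\le CA^{1/2},\qquad\|U\|_{H^1}\le C(1+A^{1/2}).
\end{equation}
Moreover, $\cE'+A\le0$ in the sense of distributions.
\end{lem}

\begin{proof}[\bf Proof]
Taking $\eta\in C_c^\infty(\Omega)$ in \eqref{weakphi} gives the equation in \eqref{phit}. The first bound follows from $\|u\cdot\nabla\phi\|_{3/2}\le\|u\|_6\|\nabla\phi\|$. For general $\eta$, \eqref{weakphi} now says that $E'[\phi]\eta=-(g,\eta)$ for almost every $t$. This is the weak form of \eqref{bc}. Hence \eqref{lin} gives $\phi(t)\in\cM$ and the second bound.

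Every $\phi\in\cM$ satisfies
\begin{align*}
\|\nabla^2\phi\|^2-\|\Delta\phi\|^2&=2\int_\Omega\partial_3\big(\nabla'\phi\cdot\nabla'\partial_3\phi\big)=2L\int_\rH f'(\phi)|\nabla'\phi|^2,\\
(f(\phi),\Delta\phi)&=L\int_\rH f(\phi)^2-\int_\Omega f'(\phi)|\nabla\phi|^2 .
\end{align*}
To justify the first line, mollify $\phi$ in $(x_1,x_2)$, integrate by parts in these variables, and pass to the limit using $\phi|_\rH\in H^1(\rH)$. With these identities, \eqref{gei} becomes
\[
\ddt\Big(\|u\|^2+\|\nabla\phi\|^2-L\int_\rH\sin^2\phi\Big)+2\|\nabla u\|^2+2(g,\Delta\phi)\le0 .
\]
By \eqref{phit} and $\Div u=0$, we also have $\ddt h^2\int_\Omega\sin^2\phi=2(g,h^2f(\phi))$. Subtracting this identity gives $2\cE'+2A\le0$.
\end{proof}

By \eqref{phit}, $\|U\|_4^2\le C\|U\|_{H^1}^{3/2}$ is locally integrable in time. So \eqref{weaku} extends by density to all $v\in\Hdiv$. We fix a set of \emph{good times} of full measure with the following properties. At a good time, $(u,\phi)\in\Hdiv\times\cM$ and the bounds in \eqref{phit} hold. Between good times $s<t$, \eqref{weaku} holds in integrated form and $\cE(t)+\int_s^tA\le\cE(s)$.

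\subsection{A mean-value inequality for the dissipation}

\begin{prop}\label{mean}
There is $\tau_0>0$ such that \eqref{mv} holds for almost every $t>\tau_0$ with $\int_{t-\tau_0}^tA<\tau_0/2$.
\end{prop}

\begin{proof}[\bf Proof]
In Steps 1 and 2 we find constants $K$ and $\tau_0$ such that, for every good time $s$ with $A(s)\le1$,
\begin{equation}\label{forward}
\frac1\tau\int_s^{s+\tau}A\le(1+K\tau^{1/3})A(s)\qquad\text{for }0<\tau\le\tau_0 .
\end{equation}
Step 3 deduces \eqref{mv} from \eqref{forward}.

\medskip\noindent\textbf{Step 1. Comparison with the frozen state.}
Put
\[
a=A(s)\le1,\qquad v=u(s),\qquad\psi=\phi(s),\qquad\gamma=g(\psi),\qquad V=(v,\nabla\psi).
\]
At good times $t>s$, put
\[
w=u-v,\qquad\chi=\phi-\psi,\qquad W=U-V,\qquad D=\|\nabla w\|^2+\|g-\gamma\|^2 .
\]
By \eqref{phit} and Lemma \ref{ell}, with constants independent of $s$,
\begin{equation}\label{VW}
\|V\|_{H^1}\le C,\qquad\|W\|_{H^1}^2\le C\big(D+\|W\|^2\big).
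\end{equation}
Consider the relative energy
\[
R(t)=\tfrac12\|w\|^2+E[\phi]-E[\psi]-E'[\psi]\chi=\cE(t)-\cE(s)-(w,v)+(\chi,\gamma).
\]
In the last expression, we use the energy inequality, \eqref{weaku} tested with $v$, and \eqref{phit} tested with $\gamma$. This gives
\[
R(t)\le\int_s^t\big[-A+(\nabla u,\nabla v)+(g,\gamma)-N\big],\qquad
N=(u\otimes u+\nabla\phi\otimes\nabla\phi,\nabla v)+(u\cdot\nabla\phi,\gamma).
\]
Since $2(\nabla u,\nabla v)+2(g,\gamma)=A+a-D$, we obtain
\begin{equation}\label{rel}
2R(t)+\int_s^t(A+D)\le(t-s)a+2\int_s^t|N| .
\end{equation}

\medskip\noindent\textbf{Step 2. Estimates of $R$ and $N$.}
Taylor's formula with $f'\le1$, followed by \eqref{garding} and \eqref{phit}, gives
\[
2R(t)\ge\|w\|^2+Q_1(\chi)\ge\tfrac12\|W\|^2-C\|\chi\|_{3/2}^2\ge\tfrac12\|W\|^2-C(t-s)\int_s^tA .
\]
The term $N$ is the integral of a quadratic form in $U$ whose coefficients are bounded by $C(|\nabla v|+|\gamma|)$. This integral vanishes for $U=V$. Indeed, $v\in\Hdiv$ gives $(v\otimes v,\nabla v)=0$ and
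\[
(\nabla\psi\otimes\nabla\psi,\nabla v)=-(v\cdot\nabla\psi,\Delta\psi)=-(v\cdot\nabla\psi,\gamma).
\]
Therefore, by H\"older's inequality and $\|W\|_3\le C\|W\|^{1/2}\|W\|_{H^1}^{1/2}$,
\[
|N|\le Ca^{1/2}\|W\|_3\big(\|W\|_6+\|V\|_6\big)\le Ca^{1/2}\|W\|^{1/2}\big(\|W\|_{H^1}^{3/2}+\|W\|_{H^1}^{1/2}\big).
\]
Young's inequality, \eqref{VW} and $a\le1$ yield $2|N|\le D+C\|W\|^2+Ca^{2/3}\|W\|^{2/3}$. With $\tau=t-s$, \eqref{rel} now becomes
\begin{equation}\label{gron}
\tfrac12\|W(t)\|^2+(1-C\tau)\int_s^tA\le\tau a+C\int_s^t\big(\|W\|^2+a^{2/3}\|W\|^{2/3}\big).
\end{equation}
Choose $\tau_0\le1$ with $C\tau_0\le\frac12$. Since $a^{2/3}\|W\|^{2/3}\le a+\|W\|^2$, Gronwall's lemma gives $\|W(t)\|^2\le C\tau a$ for $\tau\le\tau_0$. Inserting this bound into the right-hand side of \eqref{gron} gives
\[
(1-C\tau)\int_s^{s+\tau}A\le\tau a\,(1+C\tau^{1/3}).
\]
This proves \eqref{forward} for almost every $\tau$, and hence for every $\tau$ by continuity.

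\medskip\noindent\textbf{Step 3. Monotonicity of the backward averages.}
Decrease $\tau_0$ so that $\exp(3K\tau_0^{1/3})\le2$. Fix $t$ as in the statement, and define
\[
m(\tau)=\frac1\tau\int_{t-\tau}^tA,\qquad0<\tau\le\tau_0 .
\]
The function $m$ is locally absolutely continuous, $m(\tau_0)<\frac12$, and $\tau m'(\tau)=A(t-\tau)-m(\tau)$ almost everywhere. We claim that
\[
m'\ge-K\tau^{-2/3}m\qquad\text{almost everywhere on }\{m<1\}.
\]
This is clear if $A(t-\tau)\ge m(\tau)$. Otherwise $A(t-\tau)<m(\tau)<1$, and \eqref{forward} with $s=t-\tau$ gives $m(\tau)-A(t-\tau)\le K\tau^{1/3}m(\tau)$, which is the claim.

Thus $\exp(3K\tau^{1/3})m(\tau)$ is nondecreasing on the maximal interval $(\tau_1,\tau_0]$ on which $m<1$. On this interval $m\le2m(\tau_0)<1$, so $\tau_1=0$ by continuity. Letting $\tau\to0$ at a Lebesgue point $t$ of $A$ proves \eqref{mv}.
\end{proof}

\subsection{Smoothness for large time}

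\begin{proof}[\bf Proof of Theorem \ref{T2}(1)]
Since $A$ is integrable, Proposition \ref{mean} and \eqref{phit} show that $(u,\phi)$ is essentially bounded in $H^1\times H^2$ on some interval $(T,\infty)$. This bound is subcritical, and what follows is the standard bootstrap for semilinear equations; compare \cite[Chapter 3]{He}.

\medskip\noindent\textbf{Step 1. Reduction to linear boundary conditions.}
Let $S$ be the Stokes operator, so that $\Dom S^{1/2}=\Hdiv$, and let $\xi$ be given by \eqref{chart}. The pair $\mathbf z=(u,\xi)$ is bounded in $X_1=\Hdiv\times Z$. It solves $\mathbf z'+\Lambda\mathbf z=F(\mathbf z)$, where $\Lambda=\operatorname{diag}(S,B)$ and
\begin{align*}
F_1&=-\Div(u\otimes u+\nabla\phi\otimes\nabla\phi),\\
F_2&=J\big(h^2f(\phi)-u\cdot\nabla\phi\big)-\zeta f''(\phi)|\nabla\phi|^2-2\zeta'f'(\phi)\partial_3\phi-\zeta''f(\phi).
\end{align*}
Here $F_1$ acts on divergence-free test fields. Multiplication is continuous from $H^1\times H^1$ and from $H^2\times W^{1,3/2}$ into $W^{1,3/2}$. Hence $F:X_1\to L^{3/2}\times W^{1,3/2}$ is smooth, and $F(\mathbf z(t))$ is bounded.

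Interpolation \cite[Chapter 1]{LM} and Sobolev's embedding give
\[
\Dom S^{3/10}\subset H^{3/5}\subset L^3,\qquad W^{1,3/2}\subset H^{2/5}=[L^2,H^1_0]_{2/5}\subset\Dom B^{1/5}.
\]
So $F$ maps $X_1$ smoothly into $X_0=(\Dom S^{3/10})^*\times\Dom B^{1/5}$. The operator $\Lambda$ is positive definite and self-adjoint in $X_0$, and there $\Dom\Lambda^{4/5}=X_1$.

\medskip\noindent\textbf{Step 2. Smoothness in time.}
Let $k(t)=e^{-t\Lambda}$ for $t>0$, and $k(t)=0$ otherwise. For $\rho\in C_c^\infty(T,\infty)$, pairing the equation with the eigenfunctions of $\Lambda$ gives
\[
\rho\mathbf z=k*\big(\rho F(\mathbf z)+\rho'\mathbf z\big).
\]
In the norm of $\mathcal L(X_0,X_1)$, the spectral theorem gives $\|k(t)\|+t\|k'(t)\|\le Ct^{-4/5}e^{-ct}$. Hence $\int\|\delta_rk\|\dd t\le C|r|^{1/5}$, where $\delta_rk=k(\cdot+r)-k$.

Since $\delta_r^{n+1}(k*G)=(\delta_rk)*(\delta_r^nG)$, convolution with $k$ maps $L^\infty(X_0)$ into $C^{1/5}(X_1)$. It also maps $C^\beta(X_0)$ into $C^{\beta+1/5}(X_1)$ whenever neither exponent is an integer. The smooth map $F$ preserves local $C^\beta$ regularity in time. Iteration therefore gives $\mathbf z\in C^\infty((T,\infty);X_1)$.

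\medskip\noindent\textbf{Step 3. Smoothness in space.}
Regard the equations as the elliptic problems
\[
-\Delta u+\nabla p=F_1-\partial_tu,\qquad-\Delta\xi=F_2-\partial_t\xi
\]
with homogeneous boundary conditions. Both gain two derivatives in $W^{n,q}$ for $1<q<\infty$; see \cite{ADN} and \cite[Chapter I, \S2]{Te}. These estimates are local, so they apply on $\Omega$.

Starting from Step 2, a first application gives $U\in C_t^\infty W^{2,3/2}\subset C_t^\infty W^{1,3}$. Products of two functions in $W^{1,3}$ lie in $H^1$, so a second application gives $U\in C_t^\infty H^2$. For $n\ge2$ the space $H^n$ is an algebra, so $U\in C_t^\infty H^n$ implies $U\in C_t^\infty H^{n+1}$. Thus the solution is smooth on $\overline\Omega\times[T_0,\infty)$ for any $T_0>T$.
\end{proof}

\section{Convergence along the hydrodynamic flow}

Let $\cE_\infty=\lim_{t\to\infty}\cE(t)$ and $y=\cE-\cE_\infty$. For large $t$, the function $y$ is smooth and nonnegative. Lemma \ref{basic} and Proposition \ref{mean} give
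\begin{equation}\label{yA}
y'\le-A,\qquad A(t)\le Cy(t-\tau_0)\longrightarrow0 .
\end{equation}
In particular, $u\to0$ in $H^1$, $g\to0$ in $L^2$, and $\phi$ is bounded in $H^2$. Every sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$ converges in $L^{3/2}$. By Lemma \ref{ell}, it then converges in $H^2$. So the set $\omega$ of limit points of $\phi$ is nonempty and compact in $H^2$, and $\operatorname{dist}_{H^2}(\phi(t),\omega)\to0$. The elements of $\omega$ are equilibria with energy $\cE_\infty$.

\begin{lem}\label{rate}
Suppose that, for some $\theta\in(0,\frac12]$ and all large $t$,
\begin{equation}\label{LSt}
|E[\phi(t)]-\cE_\infty|^{1-\theta}\le C_0\|g\| .
\end{equation}
Then $\omega$ is a single point $\phi_\infty$. After increasing $T_0$, we have \eqref{alg} if $\theta<\frac12$, and \eqref{exp} with $\kappa=\kappa(C_0,d)$ if $\theta=\frac12$.
\end{lem}

\begin{proof}[\bf Proof]
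If $y$ vanishes at a large time, the solution is stationary from then on. So assume that $y>0$. For large $t$ we have $\|u\|\le1$. Poincar\'e's inequality and \eqref{LSt} then give $y^{1-\theta}\le CA^{1/2}$, with $C$ depending only on $C_0$ and $d$. By \eqref{yA},
\[
y'\le-cy^{2-2\theta},\qquad-(y^\theta)'\ge c\,\theta A^{1/2}.
\]
The first inequality gives $y\le C(1+t)^{-1/(1-2\theta)}$ if $\theta<\frac12$, and $y\le Ce^{-ct}$ if $\theta=\frac12$. The second, together with \eqref{phit}, gives $\int_t^\infty\|\partial_t\phi\|_{3/2}\le Cy(t)^\theta$. Hence $\omega=\{\phi_\infty\}$ and $\|\phi(t)-\phi_\infty\|_{3/2}\le Cy(t)^\theta$. Finally, Lemma \ref{ell} and \eqref{yA} yield
\[
\|u(t)\|_{H^1}+\|\phi(t)-\phi_\infty\|_{H^2}\le C\big(A(t)^{1/2}+y(t)^\theta\big)\le Cy(t-\tau_0)^\theta .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(2)]
Cover $\omega$ by finitely many neighborhoods from Lemma \ref{LSall}, centered at points of $\omega$. Then \eqref{LSt} holds with the smallest of their exponents, which we may take below $\frac12$. Lemma \ref{rate} gives the conclusion. Once $\omega=\{\phi_\infty\}$ is known, the same lemma applies with any exponent of $\phi_\infty$.
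\end{proof}

\section{P-HAN transition along the weak solutions}

It remains to identify $\omega$. The next two lemmas work directly with the weak solution. The chain rule used in their proofs is valid because $\partial_t\phi\in L^2_tL^{3/2}_x$ and $\phi\in L_t^\infty L_x^6$.

\begin{lem}\label{order}
If $0\le\phi_0\le\pi$, then $0\le\phi(t)\le\pi$ for all $t\ge0$.
\end{lem}

\begin{proof}[\bf Proof]
Let $z$ be $(-\phi)_+$ or $(\phi-\pi)_+$. Then $z\in\HP$, and $|f(\phi)|\le z$ wherever $z>0$. Test \eqref{phit} with $-z$ or $z$, respectively. The drift term vanishes, and \eqref{grad} and \eqref{garding} give
\[
\frac12\ddt\|z\|^2\le-Q_1(z)\le C\|z\|^2 .
\]
Since $z(0)=0$, it follows that $z\equiv0$.
\end{proof}

\begin{lem}\label{escape}
If $d>d_c$, $0\le\phi_0\le\pi$ and $\phi_0\not\equiv0$, then $\omega\ne\{0\}$.
\end{lem}

\begin{proof}[\bf Proof]
Let $\eta$ be a Lipschitz function vanishing near $\rP$, and let $\varepsilon>0$. Put
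\[
q=\frac{f(\phi)}{\phi+\varepsilon},\qquad Y=\eta\nabla\log(\phi+\varepsilon)-\nabla\eta .
\]
By Lemma \ref{order}, $|q|\le1$. Test \eqref{phit} with $\eta^2/(\phi+\varepsilon)$. Using \eqref{grad}, Picone's identity \eqref{picone} and $(\eta u,\nabla\eta)=0$, we obtain
\begin{equation}\label{log}
\ddt\int_\Omega\eta^2\log(\phi+\varepsilon)=-Q_q(\eta)+\|Y\|^2-(\eta u,Y)\ge-Q_q(\eta)-\tfrac14\|\eta u\|^2 .
\end{equation}
We apply this inequality twice.

\medskip\noindent\textbf{Step 1. The angle does not vanish in finite time.}
Since $\phi_0\in H^2$ is continuous, we can choose $\eta\not\equiv0$ with compact support in $\Omega\cap\{\phi_0>0\}$. Then \eqref{log} gives
\[
\int_\Omega\eta^2\log(\phi(t)+\varepsilon)\ge\int_\Omega\eta^2\log\phi_0-Ct ,
\]
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ shows that $\phi(t)\not\equiv0$ for every $t$.

For $t>T_0$, the angle is a smooth nonnegative supersolution of $\partial_t-\Delta+u\cdot\nabla+h^2$. The strong maximum principle gives $\phi>0$ in $\Omega$. Hopf's lemma and \eqref{bc} give $\phi>0$ on $\rH$.

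\medskip\noindent\textbf{Step 2. The angle does not tend to zero.}
By Step 1, for $t>T_0$ we may take $\varepsilon=0$ in \eqref{log}, with the function $\eta=\eta_*$ of Lemma \ref{threshold}. Suppose that $\omega=\{0\}$. Then $\phi\to0$ uniformly, so $q=f(\phi)/\phi\to1$ uniformly on the support of $\eta_*$. Since also $\|u\|\to0$, the right-hand side of \eqref{log} tends to $-Q_1(\eta_*)>0$. Hence $\int_\Omega\eta_*^2\log\phi\to+\infty$, which contradicts $\phi\le\pi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
If $d\le d_c$, then $\omega=\{0\}$ by Theorem \ref{T1}. Under the assumptions of (2), Lemmas \ref{order} and \ref{unique} give $\omega\subset\{0,\phi_*\}$. The energy is constant on $\omega$, while $E[\phi_*]<E[0]$, so $\omega$ is a single point. By Lemma \ref{escape}, $\omega=\{\phi_*\}$.

In both cases, Lemma \ref{LSmin} gives \eqref{LSt} with $C_0=C_0(h,L,d)$. The exponent is $\frac14$ if $d=d_c$, and $\frac12$ otherwise. Lemma \ref{rate} then gives \eqref{alg} with $\theta=\frac14$ if $d=d_c$. If $d\ne d_c$, it gives \eqref{exp}, which implies \eqref{alg} for every $\theta<\frac12$.
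\end{proof}

\end{document}
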